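# Numeric certified algorithms of nearly optimal cost for the topology of resultant and discriminant hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a system of real polynomials of degree $d$ in $n=p+b$ variables. Let $\Delta$ be the set of critical values of the projection to $\mathbb R^p$ of its zeros in a cube. Resultant and discriminant hypersurfaces arise in this way, and they are singular even for generic $P$. We give a certified numerical algorithm for the isotopy type of $\Delta$ in every fixed dimension. For an arbitrary input in the Chebyshev basis, perturbed by Gaussian noise of size $\sigma$, its expected bit complexity is $O(d^{p(b+1)}(d/\sigma)^\eta)$ for every $\eta>0$. The exponent $p(b+1)$ is optimal. In the Kostlan basis the bound is $O((d^n+d^{p(b+1)/2})(d/\sigma)^\eta)$, which is almost linear in the input size when one variable is eliminated. For plane curves we also give a deterministic algorithm. Its cost is quasi-linear in the input size plus the number of nodes, and polylogarithmic in the condition number.

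**Key-words:** topology of singular hypersurfaces, discriminant, numerical algorithm, smoothed analysis, polynomial partitioning.

## 1 Introduction

Given a real polynomial system with $p$ parameters and $b$ unknowns, a basic task is to describe the set $\Delta\subset\mathbb R^p$ of parameters for which it has a singular solution. With one unknown, $\Delta$ comes from a resultant or a discriminant. With two parameters, it is the projection of a space curve or an apparent contour. It has singularities that no small perturbation of the system removes: nodes and cusps in the plane, triple points, umbrellas and swallowtails in space, and continuous families of singularities in high dimension.

Symbolic methods eliminate the unknowns and decompose $\mathbb R^p$ cylindrically. They accept any input, but in their bounds the exponent of the degree grows exponentially with $p$. Imbach, Moroz and Pouget [IMP14] showed that the singularities of generic resultant and discriminant curves can be certified numerically, as a step toward efficient numerical methods for singular curves. We show that certified numerical methods can be made almost optimal, for these curves and in every fixed dimension.

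Our algorithms have three parts.

1. Approximate the system by a spline with pieces of low degree.
2. Certify that the approximation has not changed the isotopy type of $\Delta$.
3. Decompose the parameter space along the pieces of the discriminant of the spline.

Exact algebra is applied only to a few small pieces at a time. The resultant of the input is never formed.

**Contribution and overview.** The main result is Theorem 10. It gives a certified algorithm for the topology of $\Delta$ whose smoothed complexity, in the sense of [ST04], is
$$O\big((d^n+\nu^{p(b+1)})\,(d/\sigma)^{\eta}\big)\qquad\text{for every }\eta>0 .$$
Here $\sigma$ is the size of the noise, $\nu\approx d$ in the Chebyshev basis, and $\nu\approx\sqrt d$ in the Kostlan basis. The first term is the number of input coefficients. Theorem 14 shows that the second is a lower bound for the expected size of the output on Gaussian inputs.

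Section 2 computes the splines. Section 3 treats curves without any randomness. Theorem 2 gives an algorithm that terminates exactly when explicit genericity assumptions hold. It then costs $(d^n+K)\,\mathrm{polylog}(d\kappa)$, where $K$ is the number of nodes and $1/\kappa$ is the relative distance to the inputs violating the assumptions.

In higher dimension two difficulties appear. There is no finite list of singularities to check, so Section 4 constructs a criterion for stability that needs no classification. Cylindrical decompositions are too large, so Section 5 builds a regular cell complex of nearly optimal size from polynomial partitions. Section 6 combines the two, and Section 7 proves the lower bound.

These are bounds in fixed dimension, with large constants, and no implementation is reported. They do not improve the worst-case bounds for extremely ill-conditioned inputs.

**Notations.** Fix $p\ge2$, $b\ge1$ and $1\le k\le b+1$, and put $n=p+b$ and $I=[-1,1]$. We write $u=(x,z)\in\mathbb R^p\times\mathbb R^b$ and $\pi(u)=x$. The algebraic set
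$$\Sigma=\{(0,A)\in\mathbb R^k\times\mathbb R^{k\times b}:\operatorname{rank}A<k\}$$
has codimension $b+1$. For $f:\mathbb R^n\to\mathbb R^k$ let
$$\operatorname{Crit}(f)=\{u\in I^n:(f,D_zf)(u)\in\Sigma\},\qquad \Delta(f)=\pi(\operatorname{Crit}(f)).$$
For $b=1$ this is the projection of $f_1=f_2=0$ or of $f=f_z=0$. It is the part of the resultant or discriminant hypersurface that comes from real roots $z\in I$. In particular, isolated points of a resultant curve due to non-real roots are not included.

To *compute the topology* of $\Delta$ is to output a regular cell decomposition of $I^p$ into semialgebraic cells, with its incidences, and a subcomplex that is carried onto $\Delta$ by an isotopy of $I^p$.

The input $P=(P_1,\dots,P_k)$ is written in one of two bases $(e_\alpha)$ of the polynomials of total degree at most $d$:

- *Chebyshev:* $e_\alpha=d^{-n/2}\prod_iT_{\alpha_i}(u_i/2)$, with $d\le\nu<2d$;
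- *Kostlan:* $e_\alpha=\binom d\alpha^{1/2}u^\alpha$, with $\sqrt d\le\nu<2\sqrt d$.

In both cases $\nu$ is a power of two, and $\|P\|$ is the Euclidean norm of the coefficients. These are real numbers, and reading $\ell$ bits of one costs $\ell$ bit operations. We write $|\cdot|$ for the maximum norm, also on coefficient vectors. We write $\|f\|_r$ for the maximum on $I^n$ of the derivatives of order at most $r$. The letters $c,C$ denote positive constants depending only on $p,b,k$, and $d$ is assumed larger than such a constant.

The *size* of a semialgebraic set is the bit length of a quantifier-free description with dense polynomials. We use the following classical fact ([Col75], [BPR06, Theorem 5.43 and Chapter 11]).

**(R)** For a fixed number of variables, one can eliminate quantifiers, find sample points, and triangulate a compact semialgebraic set compatibly with given subsets, in time polynomial in the total size.

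**Previous and related work.** The topology of a plane curve of degree $D$ and bitsize $\tau$ can be computed in $\tilde O(D^6+D^5\tau)$ bit operations [MSW15, DDR+22]. For a resultant curve this gives $\tilde O(d^{12}+d^{11}\tau)$, with no assumption on conditioning. Certified numerical methods for projected curves are developed in [IMP14, KLMP21, BBL25], and the singularities of projected surfaces are treated in [DMP19]. Regions of discriminant complements are computed numerically, without elimination, in [BCE+26]. We know of no earlier certified numerical algorithm for the isotopy type of $\Delta$ when $p\ge3$, nor of a nearly optimal bound when $p=2$.

Probabilistic analyses of numerical topology algorithms, such as [BCL18, CET22], concern sets given directly by regular equations. Low degree approximation preserves, with high probability, the topology of Kostlan hypersurfaces and of singular loci in the source [DL22, BKL22]. Our splines follow the piecewise approximations that Moroz introduced for univariate root finding [Mor21].

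The stability of generic discriminants belongs to the theory of Thom and Mather [Mat12, GWPL76]. Our criterion also uses transversality for divided differences [GY98, Gri05], a fibre cutting argument in the spirit of [Gab68], and quantitative transversality [YC04].

Section 5 starts from Guth's partition theorem [Gut15]. Computing such partitions by sampling and iterating them is due to [AAEZ21]. Their cells can have complicated topology (see the discussion in [AES26]), and the additional work here is to refine them into a regular complex of almost the same size.

## 2 Interpolation and spline approximation

### 2.1 Hermite interpolation on grids

Let $V_{m,j}$ be the space of polynomial maps on $\mathbb R^n$ of degree less than $mj$ in each variable. The number of components will be clear from the context. For $y\in\mathbb R^m$, define $H_{y,j}f\in V_{m,j}$ by Hermite interpolation in each variable, with nodes $y_1,\dots,y_m$ each repeated $j$ times. Its Newton coefficients are divided differences, which the Hermite–Genocchi formula expresses as integrals of derivatives of $f$. For $f$ of class $C^r$ with $r>nmj$, this gives the following properties.

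- **(H1)** $H_{y,j}$ is a linear projection onto $V_{m,j}$. The map $y\mapsto H_{y,j}f$ is $C^1$. On $I^m$, it and its derivative are bounded by $C\|f\|_r$.
- **(H2)** $H_{y,j}f$ depends only on the germs of $f$ at the points whose coordinates are among the $y_i$. At these points it has the same derivatives of order less than $j$ as $f$.
- **(H3)** If $y$ is a subtuple of $y'$ and $j\le j'$, then $H_{y,j}f=H_{y,j}H_{y',j'}f$ is a polynomial function of $(y',H_{y',j'}f)$. The derivative of $H_{y,j}f$ in $y$ is a polynomial function of $(y,H_{y,j+1}f)$, because differentiating a divided difference repeats one node.

Two consequences concern jets of order at most 4 at a bounded number of points of $I^n$.

- **(I1)** However close the points are, the jets of $f$ are those of a polynomial $h$ of bounded degree with $|h|\le C\|f\|_r$.
- **(I2)** If the points are at mutual distance at least $\rho\in(0,1]$, arbitrary jets of norm at most $\varepsilon$ are those of a polynomial $h$ of bounded degree with $|h|\le C\rho^{-C}\varepsilon$.

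For (I2), glue the jets with bump functions and apply (I1).

Only finitely many spaces $V_{m,j}$ occur below, and they depend only on $p,b,k$. We fix a smoothness $r$ and a total degree $\mu$ large enough for all of them.

### 2.2 Splines

Put $w=1$ in the Chebyshev case and $w=(1+u\cdot u)^{\lfloor(d-\mu)/2\rfloor}$ in the Kostlan case. We work with $f=P/w$, which has the same critical set as $P$.

A *spline of mesh $1/N$* is a $C^r$ map that is polynomial on each cube of the grid $\frac1N\mathbb Z^n$. A *box* is a closed cube of this grid contained in $I^n$. Fix a nonnegative univariate $C^r$ spline $\varphi$ with rational coefficients and support $[-1,1]$, whose integer translates sum to 1. The functions $\varphi_v(u)=\prod_i\varphi(N(u_i-v_i))$, for grid points $v$, form a partition of unity.

**Lemma 1.** *Let $R\ge\max(d,\|P\|)$, $\ell\ge1$ and $L=\ell+\log_2R$.*

*(a) We have $\|f\|_r\le d^C\|P\|$. If $\deg h\le\mu$, then $d^{-C}|h|\le\|wh\|\le d^C|h|$.*

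*(b) A spline $g$ of mesh $1/\nu$ with $\|f-g\|_r\le2^{-\ell}$ can be computed in $d^nL^C$ bit operations. Its pieces have size $L^C$.*

*(c) Fix $\theta\in(0,1)$ and let $N$ be the least power of two above $2\nu\,2^{\theta L}$. The same accuracy is reached in $O((d^n+N^n)L^C)$ bit operations with mesh $1/N$ and a degree depending only on $\theta$.*

*Proof.* On the complex polydisc of radius $4/\nu$ around any point of $I^n$, we have $\sum_\alpha|e_\alpha/w|^2\le C$. In the Chebyshev case this holds because $\arccos(u_i/2)$ has imaginary part $O(1/d)$. In the Kostlan case we have $\sum|e_\alpha|^2=(1+u\cdot\bar u)^d$ and $|1+u\cdot u|\ge1+u\cdot\bar u-C/d$. Hence $|f|\le C\|P\|$ on these polydiscs.

Cauchy's estimates give the first inequality of (a). Applied to $P=wh$, it gives the lower bound on $\|wh\|$. The upper bound is clear in the Chebyshev case. In the Kostlan case the norm is Bombieri's norm on forms, which is submultiplicative [BBEM90]. The form $(u_0^2+\dots+u_n^2)^j$ has squared norm $\sum_\alpha\binom j\alpha^2/\binom{2j}{2\alpha}\le(j+1)^n$, and (a) follows.

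For (b), truncate the Taylor series of $f$ at a grid point $v$ at order $CL$. On the polydisc of radius $2/\nu$, the resulting polynomial $g_v$ is within $2^{-C'L}$ of $f$, with $C'$ as large as we wish. Then $g=\sum_{v\in I^n}\varphi_vg_v$ has the required accuracy. It remains to compute the $g_v$ approximately.

In the Chebyshev case, compute the Chebyshev series of the $L^C$ required derivatives. Evaluate them by FFT on a Chebyshev grid with $C\nu$ nodes per variable, and re-expand at $v$ from the nearest node. Each derivative costs $O(\log d)$ bits of accuracy, so $O(L^2)$ bits suffice.

In the Kostlan case, the numbers $|e_\alpha(u)|^2/(1+u\cdot\bar u)^d$ form a multinomial law in $\alpha$. Its mean varies by $O(\sqrt d)$ on the polydisc around $v$. By the Hoeffding and Cauchy–Schwarz inequalities, we may discard the $\alpha$ at distance more than $C\sqrt{dL}$ from the mean at $v$. This leaves $(CdL)^{n/2}$ terms for each of the $O(d^{n/2})$ grid points. By the binomial formula, each required Taylor coefficient of $e_\alpha/w$ is a sum of $L^C$ products of absolute value at most $d^{CL}$. With a table of factorials, floating-point arithmetic on $O(L^2)$ bits computes them in time $L^C$.

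For (c), re-expand the nearest $g_v$ at each point of the finer grid and truncate at order $m$. The additional error on polydiscs of radius $2/N$ is $O(R(\nu/N)^m)$. After gluing, it is $O(R\nu^r(\nu/N)^{m-r})$ in the norm $\|\cdot\|_r$. So $m=O(1/\theta)$ suffices. ∎

## 3 Topology of curves

In this section $p=2$ and $1/2\le\|P\|\le1$. Let $\Sigma^\circ$ be the smooth part of $\Sigma$. It is all of $\Sigma$ if $k=b+1$, and the part where the rank is $k-1$ otherwise. We consider the following assumptions on a $C^r$ map $f$, which express general position in the sense of Whitney.

- $(A_1)$ At each point of $\operatorname{Crit}(f)$, the map $(f,D_zf)$ takes its value in $\Sigma^\circ$ and is transverse to it. The resulting smooth curve is transverse to the facets of $I^n$ and misses the smaller faces.
- $(A_2)$ Let $\beta$ be the projection of a regular parametrization of this curve. If $\beta'=0$ at a point, then $k\le b$, the point is interior to $I^n$, and $\det(\beta'',\beta''')\ne0$. Its image is a *cusp*.
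- $(A_3)$ Each fibre of $\pi$ contains at most two points of $\operatorname{Crit}(f)$. If it contains two, they are interior to $I^n$ and the two velocities $\beta'$ are independent. Their image is a *node*.

A violation is a fixed semialgebraic condition on the positions and 4-jets at one, two or three distinct critical points of a fibre. We call such points a *bad configuration*. Let $\kappa$ be $\|P\|$ divided by the distance from $P$ to the systems of degree at most $d$ that have a bad configuration.

**Theorem 2.** *There is a deterministic algorithm that terminates if and only if $P$ satisfies $(A_1)$–$(A_3)$. It then computes the topology of $\Delta(P)$ in $(d^n+K)(\log d\kappa)^C$ bit operations, where $K$ is the number of nodes.*

### 3.1 Isotopy under the assumptions

**Lemma 3.** *In a finite-dimensional affine family of $C^r$ maps, the assumptions define an open set. Along a segment in this set, the nodes persist and move differentiably, and $\Delta$ changes by an isotopy of $I^2$.*

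*Proof.* By $(A_1)$, the critical sets of nearby maps form a smooth family of compact curves with boundary.

Suppose $k\le b$. Along the curve, choose locally a nonzero covector $\lambda$ with $\lambda D_zf=0$, and put $\xi=\lambda D_xf$. By $(A_1)$, $Df$ is onto, so $\xi\neq0$. Differentiating $f=0$ gives $\xi\cdot\beta'=0$. Thus $\beta'$ is a scalar function times $\xi^\perp$, and at a cusp this function has a simple zero. Each cusp therefore persists, and no other appears.

Centre the coordinates at the moving cusp and use the frame $(\beta''/2,\beta'''/6)$. After reparametrization the curve is $(s^2,s^3a(s,t))$, with $a(0,t)=1$, where $t$ is the parameter of the family. It is injective on an interval independent of $t$. Away from cusps the projection is an immersion, so it is uniformly locally injective there too. By compactness and $(A_3)$, the nodes persist and no other multiple point appears. This proves openness.

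Over a segment, stratify the space of $(t,x)$ by the trajectories of nodes, cusps and endpoints, the surfaces between them, and the remaining parts of the faces of $I^2$. The local forms above show that Whitney's condition (b) holds, and $t$ is a submersion on each stratum. Thom's isotopy lemma, recalled in Section 4, gives the isotopy. ∎

### 3.2 Checking the assumptions

Let $C_1$ be the constant of (I1). Below, $h$ ranges over the polynomial maps of degree at most $\mu$.

**Algorithm 1. Topology of a curve at precision $\varepsilon=2^{-\ell}$**

*Input:* $P$ and $\ell$. *Output:* the topology of $\Delta(P)$, or failure.

1. Compute a spline $g$ of mesh $1/\nu$ with $\|f-g\|_r\le\varepsilon$.
2. For each box $B$, compute the compact set $\gamma_B=\bigcup_{|h|\le C_1\varepsilon}\pi(B\cap\operatorname{Crit}(g+h))$.
3. Compute the arrangement of the $\gamma_B$ by a plane sweep [BO79]. For each face, list the boxes $B$ such that $\gamma_B$ contains it.
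4. Fail if, for some list, some $g+h$ with $|h|\le C_1\varepsilon$ has a bad configuration in the union of its boxes.
5. Sweep the sets $\pi(B\cap\operatorname{Crit}(g))$. Return their vertical decomposition, with $\Delta(g)$ marked.

**Lemma 4.** *Suppose that $P$ satisfies the assumptions and $\varepsilon\le(d\kappa)^{-C}$. Then Step 4 does not fail, no point lies in more than $2\cdot3^n$ sets $\gamma_B$, and at most $C(\nu^n+K)$ pairs of these sets intersect.*

*Proof.* By Lemma 1(a), all maps $f+h$ with $|h|\le\delta:=d^{-C}/\kappa$ satisfy the assumptions. By (I1), a bad configuration found in Step 4 would be one of some $f+h$ with $|h|\le C\varepsilon$. So there is none.

Suppose $x$ lies in $\gamma_B$ for two or three pairwise disjoint boxes. Each box contains a point over $x$ that is critical for its own perturbation of $g$. These points are at mutual distance at least $1/\nu$. By (I2), they are all critical for a single map $f+h$ with $|h|\le d^C\varepsilon<\delta/2$. Three such boxes would contradict $(A_3)$. Since a box meets at most $3^n$ boxes, the second claim follows.

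With two disjoint boxes $B,B'$, we obtain a node of $f+h$. We follow it along $f+th$ as $t$ decreases from 1 to 0. A node is a regular solution $(x,z,z')$ of the square system saying that $(x,z)$ and $(x,z')$ are critical.

Let $Z$ be the closed set of pairs of 2-jets at critical points. Let $S\subset Z$ be the relatively open part where both values lie in $\Sigma^\circ$ and this system is regular. The velocity of the node is a linear function of the 1-jets of $h$, whose norm is a continuous semialgebraic function on $S$. Continuous semialgebraic functions on closed sets have polynomial growth [BCR98, Proposition 2.6.2]. Applying this on the graph of $1/\operatorname{dist}(\cdot,Z\setminus S)$, we bound the norm at $J\in S$ by
$$C\big(1+|J|+1/\operatorname{dist}(J,Z\setminus S)\big)^C .$$

As long as the two points are at least $1/(2\nu)$ apart, this distance is at least $d^{-C}\delta$. Otherwise (I2) would produce a bad configuration by a further perturbation of size $\delta/2$. The speed is therefore at most $(d/\delta)^C\varepsilon<1/(4\nu)$. So the points stay apart, and they end over a node of $f$, within $1/(4\nu)$ of $B$ and $B'$.

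Each node of $f$ thus accounts for at most $C$ pairs of disjoint boxes. The pairs of boxes that meet number at most $C\nu^n$. ∎

*Proof of Theorem 2.* Suppose some $g+t(f-g)$ with $t\in[0,1]$ has a bad configuration over $x$. By (I1), it is also one of some $g+h$ with $|h|\le C_1\varepsilon$. Its boxes belong to the list of the face containing $x$, so Step 4 fails. Hence, whenever Algorithm 1 succeeds, $P$ satisfies the assumptions and the output is correct by Lemma 3.

Conversely, let $P$ satisfy the assumptions. Then $\kappa$ is finite by Lemma 3, and Lemma 4 applies for $\ell\ge C\log d\kappa$. By (R), each $\gamma_B$ and each piece of $\Delta(g)$ is described by $L^C$ monotone arcs and points, and each predicate or test costs $L^C$. By Lemma 4, both sweeps have $(\nu^n+K)L^C$ events. The total cost is $(d^n+K)L^C$.

Since $\kappa$ is unknown, run the precisions $\ell=2^i$, $i\geq1$, in parallel. Give the $i$-th a share $1/(2i^2)$ of the time, and stop at the first success. ∎

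**Remark 5.** At most $C\nu^{2+2b}$ pairs of boxes have intersecting projections, so $K\le\nu^{2+2b}(\log d\kappa)^C$. In the Kostlan basis the cost is therefore $d^n(\log d\kappa)^C$. For resultant and discriminant curves it is $d^3(\log d\kappa)^C$, whereas the resultant has on the order of $d^4$ coefficients.

## 4 A numerical criterion for stability

In this section $F:\mathbb R^n\to\mathbb R^s$ is a variable map. A *formula* is built, with Boolean connectives and quantifiers over $I$, from semialgebraic conditions on the variables and on values $\partial^\alpha F(y_{i_1},\dots,y_{i_n})$. Variables that are not arguments of $F$ may range over $\mathbb R$, through a semialgebraic bijection with $(-1,1)$. The conditions, and all sets constructed from them, are defined over $\mathbb Q$.

The *data* of $F$ at $y\in I^m$ is
$$F[y]=(y,H_{y,j}F)\in I^m\times V_{m,j}.$$
The *index* of a semialgebraic set $T\subset I^m\times V_{m,j}$ is $\dim T-\dim V_{m,j}$. It is the expected dimension of $\{y:F[y]\in T\}$. By (H1) and (H3), the maps that forget nodes or lower $j$ are surjective polynomial submersions. Pulling $T$ back therefore adds the number of new nodes to its index. We raise $j$ in this way without further mention.

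An *obstruction* is a closed semialgebraic set $W\subset I^{m+l}\times V_{m+l,j}$. For $y\in I^m$, the pair $(F,y)$ *avoids* $W$ if $F[y,v]\notin W$ for all $v\in I^l$. Finitely many obstructions can be merged without raising the largest index: pad them with nodes required to be 0 and take the union.

When all nodes are free, we put
$$\omega_W(F)=\min_y\operatorname{dist}(F[y],W).$$
This number is positive exactly when $F$ avoids $W$. By (H1), it is a Lipschitz function of $F$ for the norm $\|\cdot\|_r$.

A semialgebraic set $X\subset\mathbb R\times I^p$, with coordinates $(t,x)$, has a canonical stratification. Start with $Z_{p+1}=\mathbb R\times I^p$. Let $S_i$ be the set of points near which:

- $Z_i$ is a $C^3$ submanifold of dimension $i$;
- membership in $X$ is constant on $Z_i$;
- $S_{i+1},\dots,S_{p+1}$ satisfy Whitney's condition (b) along $Z_i$.

Put $Z_{i-1}=Z_i\setminus S_i$. Condition (b) holds generically [Loi98], so $\dim Z_i\le i$ and the $S_i$ form a Whitney stratification. The construction is local and first-order definable from $X$.

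We call $X$ *regular* at a point if $t$ is a submersion there on the stratum through that point. Thom's first isotopy lemma states that a proper map that is a submersion on each stratum of a Whitney stratified set is a locally trivial fibration, compatibly with the strata ([Mat12, §11], [GWPL76, II.5.2]). So if $X$ is regular everywhere over an open interval of times, its slices at these times are isotopic in $I^p$.

**Theorem 6.** *For every formula $\Phi(F,x)$ with $x\in I^p$, there is an obstruction $W$ of negative index, for pairs of maps, with the following property. If $F,G$ are semialgebraic $C^r$ maps and $\omega_W(F+t_0G,G)>0$, then*
$$X=\{(t,x):\Phi(F+tG,x)\}$$
*is regular at all points with $t=t_0$. Here $r$ depends only on $\Phi$.*

### 4.1 Obstructions via fibre cutting

Call *admissible* a finite-dimensional space $E$ of $C^r$ maps that contains all polynomial maps of degree at most $r$. Put
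$$T(E)=\{(F,y)\in E\times I^m:F[y]\in T\}.$$
For large $r$, the map $(F,y)\mapsto F[y]$ is a $C^1$ submersion by (H1). If $T$ is a $C^1$ manifold of index $i$, then $T(E)$ is therefore a $C^1$ manifold of dimension $\dim E+i$.

**Lemma 7.** *Let $\Phi(F,y)$ be a formula and let $T$ have index at most $i$. There are an integer $r$ and an obstruction $W$ of index less than $i$ such that, for every admissible $E$, the truth value of $\Phi$ on $T(E)$ is constant near each point that avoids $W$.*

*Proof.* We use induction on the number of quantifiers in prenex form. If there is none, (H2) shows that $\Phi$ says $F[y]\in A$ for a semialgebraic set $A$. Take for $W$ the closure of the relative boundary of $A\cap T$ in $T$. It has smaller dimension than $T$.

Up to negation, the remaining case is $\Phi=\exists v_1\,\Psi(F,y,v_1)$. We collect finitely many obstructions of index less than $i$, and study a point $(F,y)$ that avoids them all. The first is the closure of the set where $T$ is not a $C^1$ manifold of index $i$. It allows us to assume that $T$ is such a manifold.

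*Exceptional values of $v_1$.* Apply the induction hypothesis to $\Psi$ and the pullback of $T$ to the nodes $(y,v_1)$. This gives an obstruction of index at most $i$, with nodes $(y,v)$ where $v=(v_1,\dots,v_l)$. Let $Y$ be its intersection with the pullback of $T$. The projection
$$\varpi:Y(E)\to T(E)$$
is proper. Moreover, $\Psi$ is locally constant on $T(E)\times I$ outside the image of $Y(E)$.

*The fibre of $\varpi$ is finite.* Let $Y^\circ$ be the set where $Y$ is a $C^1$ manifold of index $i$, and collect the closure of $Y\setminus Y^\circ$. On $Y^\circ(E)$ we have
$$\ker d\varpi=\{\xi\in\mathbb R^l:\ D_vF[y,v]\,\xi\text{ is tangent to }Y^\circ\}.$$
By (H3), this kernel depends semialgebraically on the data with $j$ raised by one. Consider its dimension, and the set of coordinates of $\xi$ that vanish identically on it. The quantifier-free case gives obstructions outside which both are locally constant. Collect them.

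By the constant rank theorem, the fibre over $(F,y)$ is then a compact manifold without boundary, with tangent spaces $\ker d\varpi$. On a component of positive dimension, some coordinate of $v$ would have no critical point, which is impossible. So the fibre is finite and $d\varpi$ is injective on it. Since the dimensions agree, $\varpi$ is a local diffeomorphism there. By properness, $Y(E)$ consists, over a neighbourhood $U$ of $(F,y)$, of the graphs of finitely many continuous maps $v^1,\dots,v^q$.

*Coincidences persist.* Let $Y'\subset Y^\circ$ be the part where the kernel is zero. Let $Y''$ be the set of data at $(y,v,v')$ whose restrictions to $(y,v)$ and $(y,v')$ both lie in $Y'$. The map $Y''(E)\to T(E)$ has discrete fibres for every admissible $E$. Taking for $E$ a space of polynomials, where everything is semialgebraic, shows that $Y''$ has index at most $i$.

Apply the quantifier-free case to $v_1=v_1'$ on $Y''$, and to $v_1=1$ and $v_1=-1$ on $Y$. Apply the induction hypothesis to $\Psi$ on $Y$. Collect these obstructions.

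After shrinking $U$ to a connected neighbourhood, any two of the functions $-1,1,v_1^1,\dots,v_1^q$ are equal everywhere or nowhere on $U$. Also, $\Psi$ is constant on the graph of each $v_1^h$. The complement of these graphs in $U\times I$ is a union of connected bands, each projecting onto $U$, and $\Psi$ is constant on each band. Hence $\Phi$ is constant on $U$. ∎

*Proof of Theorem 6.* The statement "$X$ is regular at all points with $t=0$" is a formula $\Theta(F,G)$ without free variables. Apply Lemma 7 with $m=0$, where $T$ is a point and has index 0. This gives an obstruction $W$ of negative index.

Take an admissible space containing $(F,G)$ and $(G,0)$. If $(F+t_0G,G)$ avoids $W$, the truth value of $\Theta(F+tG,G)$ is constant for $t$ near $t_0$. This formula says that $X$ is regular at time $t$. By the semialgebraic Sard theorem it holds for all but finitely many $t$. So it holds at $t_0$. ∎

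### 4.2 Distance to an obstruction

**Lemma 8.** *Let $W\subset I^m\times V$ be an obstruction of negative index. For every $C^r$ map $F$, every $\rho\ge1$ and every $\varepsilon>0$,*
$$\operatorname{vol}\{a\in V:\ |a|\le\rho,\ \omega_W(F+a)\le\varepsilon\}\le C(\rho+\|F\|_r)^C\,\varepsilon ,$$
*where $C$ depends only on $W$ and $r$.*

*Proof.* We may assume $\varepsilon\le1$. Put $M=\rho+\|F\|_r$. Let $\Omega$ be the set of $(y,a)$ with $|a|\le\rho$ such that $(F+a)[y]$ is within $2\varepsilon$ of $W$.

By (H1), $(F+a)[y]=(y,H_{y,j}F+a)$, and this map preserves volume. The set $W$ has codimension at least $m+1$, so the bound on tubes of [Won93] gives $\operatorname{vol}\Omega\le CM^C\varepsilon^{m+1}$.

The data is $CM$-Lipschitz in $y$. So each $a$ with $\omega_W(F+a)\le\varepsilon$ has a slice in $\Omega$ of volume at least $c(\varepsilon/M)^m$. Fubini's theorem concludes. ∎

## 5 Cell decomposition via polynomial partitions

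The input in this section is a finite family $\Gamma$ of compact semialgebraic sets $\gamma\subset I^p$, each with a semialgebraic subset $\gamma'$, and a rational $\varepsilon>0$. The number and degrees of the polynomials describing each set are bounded. For each cube of the grid of mesh $1/N$ in $I^p$, we are given a list of at most $M$ members that includes all those meeting the cube. Let $L$ bound all bitsizes and $\log(NM)$. The assumption is:

**(T)** No point of $\mathbb R^p$ is at distance less than $\varepsilon$ from more than $C_0$ members of $\Gamma$.

The implied constants below depend on $\theta$, on $C_0$ and on the bound on the descriptions.

**Theorem 9.** *For every $\theta>0$, there is a randomized algorithm that uses $N^pM^{p+\theta}L^{O(1)}$ bit operations and either fails or returns:*

*i. a regular cell decomposition of $I^p$ in which every $\gamma'$ is a union of cells;*

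*ii. a collection of subfamilies of $\Gamma$ of size $O(1)$ such that, for each $x\in I^p$, one of them includes all members containing $x$.*

*Under (T), it fails with probability at most $1/2$.*

*Proof.* We analyse the construction under (T). The algorithm fails whenever a stated size or time bound is exceeded. Its output, if any, is correct without (T).

*One partition.* By Guth's theorem [Gut15], for any $q$ hypersurfaces of bounded degree in $\mathbb R^p$ and any $D\ge1$, there is a nonzero polynomial of degree at most $D$ such that each component of the complement of its zero set meets $O(q/D)$ of them.

Let $U_\gamma$ be the open $\varepsilon$-neighbourhood of $\gamma$, and apply this to hypersurfaces containing the boundaries $\partial U_\gamma$. A component that meets $U_\gamma$ but not its boundary lies in $U_\gamma$. By (T), this happens for at most $C_0$ members. So for any $q\ge C_0D$ members, each component can be made to meet at most $C_3q/D$ of the $U_\gamma$, with $C_3$ independent of $D$.

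Fix a large constant $D$. The possible components form a semialgebraic family, which has finite VC dimension. By [VC71], with probability at least $1/2$, a random sample of size $O(1)$ estimates within $1/D$ the proportion of the $U_\gamma$ met by every one of them. Find a polynomial for the sample by (R), check the bound $(C_3+1)q/D$ on all $q$ members, and repeat if necessary. This costs $qL^{O(1)}$, with negligible probability of failure.

*The forest.* The roots are the grid cubes with their lists. A node whose list has at most $C_0D$ members is a leaf. Any other node is partitioned as above. It has one child for each component, whose list consists of those $\gamma$ in the parent's list for which $U_\gamma$ meets the component.

A node has at most $(CD)^p$ children, and the depth $J$ is at most $1+\log M/\log(D/(C_3+1))$. Choose $D$ so that $(CD)^{pJ}=O(M^{p+\theta})$. The forest is then built within the time bound.

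Next, translate the partition at each node by an independent random vector of norm less than $\varepsilon$, with $O(L)$ bits. Call its translated zero set a *wall*. The *region* of a root is its cube. The region of a child is the intersection of its parent's region with the closure of its translated component. The children's regions cover the parent's region, and every $\gamma$ that meets a region belongs to its list.

For $p+1$ given nodes, the translations for which their walls have a common point form a set of dimension at most
$$p+(p+1)(p-1)<p(p+1).$$
This set lies in a hypersurface of bounded degree. By the Schwartz–Zippel lemma, with probability at least $3/4$ no point lies on $p+1$ walls. Assume this from now on. The set $\Lambda(x)$ of leaves whose regions contain $x$ then has size $O(1)$.

*Counting intersections.* We first count the $p$-tuples of leaves whose regions have a common point $x$. There are $O(N^p)$ choices for their roots. Given their ancestors at one level, consider the connected component containing $x$ of a sign condition on the corresponding $p$ polynomials. There are at most $(CD)^p$ such components [BPR06, Chapter 7]. The component determines the ancestors at the next level, except where $x$ lies on a wall. That occurs at most $p^2$ times along the $p$ paths, with $O(1)$ choices each time. So there are $O(N^pM^{p+\theta})$ such tuples.

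For a nonempty set $\Lambda$ of leaves, let $X_\Lambda$ be the intersection of their regions. Let $\Lambda$ be maximal with $X_\Lambda\neq\emptyset$, and let $x$ be the lexicographically least point of $X_\Lambda$. Then $\Lambda=\Lambda(x)$. Among the leaves of $\Lambda$ and their ancestors, choose $p$ nodes, with repetition, that include all those whose walls contain $x$.

Near $x$, the set $X_\Lambda$ is an intersection of grid cubes and of closed components at the chosen nodes. Given these nodes, there are $O(1)$ such intersections. Each has $O(1)$ local lexicographic minima, because these form a semialgebraic set of bounded complexity that contains no arc. Hence there are $O((J+1)^pN^pM^{p+\theta})$ maximal sets $\Lambda$. Since they have size $O(1)$, the same bound holds for all $\Lambda$ with $X_\Lambda\ne\emptyset$.

We enumerate these sets level by level, carrying leaves down unchanged. An intersecting set of nodes has $O(1)$ possible continuations, each tested in time $L^{O(1)}$. It extends to at least one intersecting set of leaves, so no level exceeds the final count.

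*The cells.* Let $X_\Lambda^\circ=\{x:\Lambda(x)=\Lambda\}$. This set is determined by the neighbouring roots and the partitions at the ancestors of $\Lambda$, so it has size $L^{O(1)}$.

In order of increasing $|\Lambda|$, triangulate $X_\Lambda$ compatibly with:

- the set $X^\circ_\Lambda$;
- the sets $\gamma'$ from the lists of the leaves in $\Lambda$;
- all open simplices already built for proper subsets of $\Lambda$.

Since $|\Lambda|=O(1)$, fact (R) is applied in a bounded number of nested steps. Each triangulation thus costs $L^{O(1)}$. Keep the open simplices contained in $X_\Lambda^\circ$.

The kept simplices partition $I^p$, and their closures are balls. Let $\tau$ be an open face of a simplex kept for $\Lambda$, and let $x\in\tau$. Then $\Lambda(x)\supset\Lambda$. By compatibility, the kept simplex containing $x$ is contained in $\tau$. So the boundary of each cell is a union of cells of lower dimension, and the decomposition is regular. Its incidences are found by comparing the simplices for each $\Lambda$ with those for its subsets.

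This proves i. The lists of the leaves give ii. ∎

## 6 Algorithm for resultant and discriminant hypersurfaces

**Theorem 10.** *For every $\eta>0$ there is a Las Vegas algorithm with the following properties.*

*i. On any input $P$, if it terminates, it returns the topology of $\Delta(P)$.*

*ii. Let $\|\bar P\|\le1$ and $0<\sigma\le1$. Let $P$ be obtained by adding independent centred Gaussian variables of variance $\sigma^2$ to the coefficients of $\bar P$. Then the expected number of bit operations is*
$$O\big((d^n+\nu^{p(b+1)})(d/\sigma)^\eta\big).$$

*The algorithm knows neither $\bar P$ nor $\sigma$. The implied constant depends only on $p,b,k,\eta$.*

### 6.1 Localizing the criterion

Applied directly to $g$, Theorem 6 would involve all tuples of boxes, which is too expensive. We apply it instead to maps that agree with $g$ on a few boxes and are polynomial away from them.

For a map $(F,\psi)$ with values in $\mathbb R^k\times\mathbb R$, let $\Phi$ be the formula
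$$\exists z\in I^b:\quad (x,z)\in\operatorname{Crit}(F)\ \text{ and }\ \psi(x,z)>1/2 .$$
Let $W\subset I^m\times V\times V$ be its obstruction from Theorem 6. It depends only on $p,b,k$ and is built into the algorithm. We write the elements of $V$ as $a=(a',a'')$, with $k$ components and one component. Fix $c_0$ such that $|a|\le c_0$ implies $\|a\|_r\le1/8$.

Let $A$ be a set of boxes of mesh $1/N$. Let $\psi_A$ be the sum of the $\varphi_v$ over their vertices. Let $\chi_A$ be the sum of the $\varphi_v$ over the grid points within $2/N$ of these vertices. Then $\psi_A=1$ on the boxes of $A$, and $\chi_A=1$ near the support of $\psi_A$. Given $a\in V$, put
$$g^A=\big(\chi_A\cdot(g-a'),\ \psi_A\big)+a,$$
and define $f^A$ in the same way. Below, $\theta>0$ is a small constant depending on $\eta$. The constants $C$ do not depend on it.

**Algorithm 2. Topology of a hypersurface at precision $\varepsilon=2^{-\ell}$**

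*Input:* $P$ and $\ell\ge1$. *Output:* the topology of $\Delta(P)$, or failure.

1. Put $R=d^n\varepsilon^{-\theta}$. Check that $\|P\|\le R$, by a test that fails only if $\|P\|>R/2$.
2. By Lemma 1(c), compute a spline $g$ of bounded degree with $\|f-g\|_r\le\varepsilon^2$. Its mesh satisfies $N\le C\nu(d/\varepsilon)^{C\theta}$.
3. For each box $B$, compute
$$\gamma_B=\pi\{u\in B:\operatorname{dist}((g,D_zg)(u),\Sigma)\le2\varepsilon\},\qquad\gamma_B'=\pi(B\cap\operatorname{Crit}(g)).$$
4. Apply Theorem 9 with $C_0=3^np$ and $M=3^p(2N)^b$. Fail after $\ell$ unsuccessful attempts.
5. Draw $a,q$ uniformly in the cube of radius $c_0$ of $V$, and truncate them to $\ell$ bits. Fail unless $\omega_W(g^A,q)>C_2N^r\varepsilon$ for every subfamily $A$ returned in Step 4.
6. Return the decomposition, with the cells of $\Delta(g)=\bigcup_B\gamma'_B$ marked.

**Lemma 11.** *For a large enough constant $C_2$, any output of Algorithm 2 is correct.*

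*Proof.* For $|t|<2\varepsilon$ consider the two families
$$g_t=g+tq',\qquad f_t=f+t\big(q'+(g-f)/\varepsilon\big).$$
They start at $g$ and $f$, and they coincide at $t=\varepsilon$. By Thom's lemma, it suffices to show that $\{(t,x):x\in\Delta(f_t)\}$ and its analogue for $g_t$ are regular for $|t|<2\varepsilon$. We treat $f_t$. The argument for $g_t$ is the same with $f$ replaced by $g$.

Fix $x_0\in I^p$ and a returned subfamily $A$ that includes all $B$ with $x_0\in\gamma_B$. The complement $U$ of the other sets $\gamma_B$ is a neighbourhood of $x_0$. Since $\|f_t-g\|_r\le2\varepsilon$, all critical points of $f_t$ over $U$ lie in boxes of $A$.

Put $G=q+(g^A-f^A)/\varepsilon$. The last component of $f^A+tG$ is $\psi_A+a''+tq''$, which exceeds $1/2$ on the boxes of $A$. At any point of $I^n$ where it exceeds $1/2$, we have $\psi_A>0$. So $\chi_A=1$ near that point, and the first $k$ components equal $f_t$ there. Over $U$, the formula $\Phi(f^A+tG,x)$ therefore defines exactly $\Delta(f_t)$.

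We have $\|f^A-g^A\|_r\le CN^r\varepsilon^2$. Hence the pair $(f^A+tG,G)$ is within $CN^r\varepsilon$ of $(g^A,q)$. By Step 5 and the Lipschitz property, $\omega_W(f^A+tG,G)>0$. All these maps are semialgebraic, so Theorem 6 applies. Since regularity is local, it holds at $(t,x_0)$. ∎

### 6.2 Probability of failure

**Lemma 12.** *In the setting of Theorem 10.ii, and for small enough $\theta$, Algorithm 2 fails with probability $O((d/\sigma)^C\varepsilon^{1/2})$.*

*Proof.* By Markov's inequality for the moment of order $1/\theta$ of $\|P\|$, Step 1 fails with probability $O(\varepsilon)$. From now on we restrict to the event $\|P\|\le R$.

For a fixed space $V'$ of polynomial maps of degree at most $\mu$, write $P=P_0+wh$, with $h\in V'$ and $P_0$ orthogonal to $wV'$. Then $f=P_0/w+h$, and $h$ is a Gaussian vector independent of $P_0$. By Lemma 1(a), its density is at most $(d/\sigma)^C$. On our event, $|h|$ and $\|P_0/w\|_r$ are at most $d^CR$.

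*Step 4.* Consider the data at nodes $(x,z_0,\dots,z_p)$ for which the $z_i$ are distinct and all $(x,z_i)$ are critical. Let $W_0$ be the closure of this set. Jets at distinct points are independent, so $W_0$ has index
$$p+(p+1)b-(p+1)(b+1)=-1 .$$

We claim that (T) fails with probability at most $(dRN/\sigma)^C\varepsilon$. This is trivial unless $\varepsilon<1/(2N)$. If (T) fails, there are $p+1$ pairwise disjoint boxes whose sets $\gamma_B$ come within $\varepsilon$ of one point. They give points $(x,z_i)$ in a single fibre, at mutual distance at least $1/N$, where $(f,D_zf)$ is within $(dR)^C\varepsilon$ of $\Sigma$. By (I2), $\omega_{W_0}(f)\le(dRN)^C\varepsilon$. Lemma 8, applied to $h$ with $P_0$ fixed, proves the claim.

Under (T), Step 4 fails with probability at most $2^{-\ell}=\varepsilon$.

*Step 5.* A failure implies $\omega_W(f^A,q)\le CN^r\varepsilon$ for some $A$, where $a$ and $q$ are now taken before truncation. By (H2), the data at the minimizing nodes depends only on the germs of $\chi_A$ and $\psi_A$ at $m^n$ points. These germs depend only on the boxes of $A$ within $3/N$ of those points. So the same inequality holds for a set of at most $C$ boxes, and there are at most $N^C$ such sets.

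Fix one of them, and fix $P_0$. The change of variables $h_1=h-a'$ preserves volume, and it gives
$$(f^A,q)=\Big(\big(\chi_A\cdot(P_0/w+h_1),\ \psi_A\big),\ 0\Big)+(a,q).$$
The first summand has norm at most $(dRN)^C$. Apply Lemma 8 to $(a,q)$ with $h_1$ fixed, and integrate over $|h_1|\le d^CR$. The probability is at most $(dRN/\sigma)^C\varepsilon$. A bound of the same form holds for the union over $A$.

Finally, $RN\le d^C\varepsilon^{-C\theta}$. For small $\theta$, all these bounds are at most $(d/\sigma)^C\varepsilon^{1/2}$. ∎

*Proof of Theorem 10.* Run Algorithm 2 for $\ell=1,2,\dots$ until it succeeds. Part i is Lemma 11.

Each test of Step 5 is a sentence, in a fixed number of variables, about a spline with $O(1)$ pieces. By (R), Lemma 1 and Theorem 9, the run at precision $2^{-\ell}$ therefore costs
$$O\big((d^n+\nu^{p(b+1)})\,(2^\ell d)^{C\theta}\big).$$
By Lemma 12, this run takes place with probability $O(\min(1,(d/\sigma)^C2^{-\ell/2}))$. For small $\theta$, summing over $\ell$ gives $O((d^n+\nu^{p(b+1)})(d/\sigma)^{C\theta})$. Choose $\theta$ with $C\theta\le\eta$. ∎

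**Remark 13.** The theorem also applies to a fixed input $\bar P$, if the isotopy type is known to be constant within distance $\delta\le1$ of it. The algorithm adds its own noise, with $\sigma=\delta d^{-n}$, and redraws it until its norm is certified to be less than $\delta$. It then returns the topology of $\Delta(\bar P)$ at expected cost $O((d^n+\nu^{p(b+1)})(d/\delta)^\eta)$.

## 7 Number of singularities

Call a point of $\Delta$ a *crossing* if, near it, $\Delta$ consists of $p$ smooth hypersurfaces with independent normals.

**Theorem 14.** *If the coefficients of $P$ are independent standard Gaussian variables, the expected number of crossings of $\Delta(P)$ is at least $c\,\nu^{p(b+1)}$. Every decomposition giving the topology of $\Delta(P)$ has at least as many vertices as there are crossings.*

*Proof.* The complement of $\Delta$ has $2^p$ local components at a crossing, and fewer at all nearby points. In a regular cell complex, the local topological type of a subcomplex is constant along each open cell. So crossings correspond to vertices.

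*Jets are nondegenerate.* Fix disjoint closed cubes $Q_1,\dots,Q_p$ in the interior of $I^b$, and let $u_i=(x,z_i)$ with $z_i\in Q_i$. Consider the rescaled 2-jets of $f$ at these points, where a derivative of order $j$ is divided by $\nu^j$. We claim that their joint covariance matrix has eigenvalues in $[c,C]$.

In the Kostlan case, up to a fixed smooth positive factor, the covariance is $\cos^d\vartheta$, where $\vartheta$ is the angle between $(1,u)$ and $(1,u')$. Between different $u_i$, it is exponentially small together with its derivatives. Near one point, after rescaling by $\sqrt d$, it converges uniformly with its derivatives to a nondegenerate Gaussian kernel.

In the Chebyshev case, write each coordinate as $2\cos\vartheta_j$ with $\vartheta_j\in[\pi/3,2\pi/3]$. The covariance is
$$(2d)^{-n}\sum_\alpha\prod_j\big(\cos\alpha_j(\vartheta_j-\vartheta_j')+\cos\alpha_j(\vartheta_j+\vartheta_j')\big).$$
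By Abel summation, the terms involving a sum of angles are $O(1/d)$, and so are their rescaled derivatives. The same holds for the remaining term between different $u_i$. Near one point, that term is a Riemann sum for the Fourier transform of a constant density on the unit $\ell^1$-ball.

In both cases the local limit has a spectral density that is positive on an open set. Its jets are therefore nondegenerate, and the claim follows.

*Counting solutions.* Let $\lambda_i\in\{1\}\times I^{k-1}$ be row vectors, and consider the system
$$f(u_i)=0,\qquad \nu^{-1}\lambda_iD_zf(u_i)=0\qquad(i=1,\dots,p).$$
It is a square system in the unknowns $\nu x,\nu z_i,\lambda_i$, on a domain of volume at least $c\nu^{p(b+1)}$. Almost surely its solutions are regular and interior. By the Kac–Rice formula [AW09, Theorem 6.2 and Proposition 6.5], their expected number is the integral of the density of the left-hand side at 0, times the conditional expectation of the absolute Jacobian.

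By the claim, the density is at least $c$. The Jacobian is a fixed polynomial in the $\lambda_i$ and the rescaled jets. It does not vanish identically on the jets that satisfy the equations. Indeed, for $\lambda_i=(1,0,\dots,0)$, take at $u_i$ the jet of
$$\big(X_i+Z_k^2+\dots+Z_b^2,\ Z_1,\dots,Z_{k-1}\big),$$
where $(X,Z)$ are rescaled coordinates centred at $u_i$. Other values of $\lambda_i$ reduce to this one by a linear change of the components. By the claim and compactness, the conditional expectation is at least $c$. So there are at least $c\nu^{p(b+1)}$ solutions on average.

*Solutions give crossings.* At a regular solution, each $D_zf(u_i)$ has rank $k-1$, since otherwise $\lambda_i$ would not be isolated. The $i$-th block of equations then defines a manifold of dimension $p-1$ that parametrizes $\operatorname{Crit}(f)$ near $u_i$. Regularity says that the $p$ projections of these manifolds are jointly transverse. Each tangent image has codimension at least one, and these codimensions sum to at most $p$. So the projections are immersions with independent normals.

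By Lemma 8 applied to $W_0$, almost surely no fibre contains $p+1$ critical points. Hence every solution gives a crossing, and different solutions give different crossings. ∎
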